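\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Backward orbits and pre-models in Siegel domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study backward iteration at a repelling Shilov boundary fixed point of a bounded symmetric domain and, more generally, at the point at infinity of any Siegel domain. The angular derivative at such a point is a homogeneous, possibly non-linear, self-map of a cone. We prove that it forces the existence of a backward orbit converging admissibly to the point if and only if it has exactly one eigenray in the open cone. In that case the orbit is unique up to bounded distance and gives rise to an essentially unique pre-model.
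\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon X\to X$ be a holomorphic self-map of a complex manifold, and let $k=k_X$ be the Kobayashi distance, normalized on the upper half-plane by $k_\H(i,is)=|\log s|$. A {\sl backward orbit} is a sequence $(x_n)$ with $f(x_{n+1})=x_n$ for all $n\geq0$. Its {\sl backward $m$-step} is $\sigma_m\coloneqq\lim_n k(x_n,x_{n+m})$, and it has {\sl bounded step} if $\sigma_1<\infty$. A {\sl pre-model} is a triple $(Q,t,\vartheta)$ in which $\vartheta$ is an automorphism of a complex manifold $Q$ and $t\colon Q\to X$ is a holomorphic map with $f\circ t=t\circ\vartheta$. Pre-models play the role of unstable manifolds for fixed points on the boundary, where $f$ need not even be continuous. The theory starts from the following result \cite{PC}.

\begin{theorem}[Poggi-Corradini]\label{PC}
Let $f\colon\D\to\D$ be holomorphic, with a boundary repelling fixed point of dilation $\lambda$. Then $f$ has a backward orbit of step $\log\lambda$ converging radially to this point, and a corresponding pre-model $(\H,t,\zeta\mapsto\zeta/\lambda)$.
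\end{theorem}

In several variables the problem has two parts: finding a backward orbit, and building a pre-model from it. The second part was settled by Arosio for every cocompact Kobayashi hyperbolic manifold, in \cite{Ar} for univalent maps and in \cite{Ar2} in general.

\begin{theorem}[Arosio]\label{Arosio}
Let $X$ be Kobayashi hyperbolic and cocompact, and let $(x_n)$ be a backward orbit with bounded step for a holomorphic self-map $f$. Let $\Sigma$ be the set of starting points of the backward orbits $(x'_n)$ with $\sup_n k(x_n,x'_n)<\infty$. Then $\Sigma$ is the image of a canonical pre-model, whose base is a holomorphic retract of $X$ and whose automorphism has divergence rate $\lim_m\sigma_m/m$. If $f$ is univalent, then $\Sigma$ is an injectively immersed submanifold, called a canonical submanifold.
\end{theorem}

The first part was solved for isolated repelling points by Ostapyuk \cite{O} in the ball and by Abate--Raissy \cite{AR} in strongly convex domains. Arosio--Guerini \cite{AG} and Altavilla--Arosio--Guerini \cite{AAG} removed the isolation hypothesis. Arosio--Fiacchi--Guerini--Karlsson \cite{AFGK} then treated non-expanding maps of proper geodesic Gromov hyperbolic spaces. None of these results applies to the polydisc or to any other bounded symmetric domain of rank at least two, although these are basic examples for Theorem \ref{Arosio}.

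\begin{question}\label{question}
In a domain of higher rank, when is a repelling boundary fixed point the limit of a backward orbit? Is this orbit unique up to bounded distance?
\end{question}

We study this question in Siegel domains. Let $\Omega$ be an open convex cone containing no lines in a finite-dimensional real normed space $V$, and write $a\leq b$ if $b-a\in\overline\Omega$. Let $W$ be a finite-dimensional complex vector space and $\Phi\colon W\times W\to V_\C$ a Hermitian map with $\Phi(w,w)\in\overline\Omega\smallsetminus\{0\}$ for $w\neq0$. The associated {\sl Siegel domain} is
$$X\coloneqq\{(z,w)\in V_\C\times W\colon h(z,w)\in\Omega\},\qquad h(z,w)\coloneqq\Im z-\Phi(w,w).$$
For $W=0$ it is the tube $T_\Omega\coloneqq V+i\Omega$. Every bounded homogeneous domain is biholomorphic to a Siegel domain \cite{VGP}. For a bounded symmetric domain, a Cayley transform sends any prescribed point of the Shilov boundary to $\infty$ \cite{KW}. The ball corresponds to $\dim V=1$, and the polydisc to the tube over $\R_+^q$.

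The maps $\delta_s(z,w)\coloneqq(sz,\sqrt s\,w)$, $s>0$, are automorphisms of $X$. We call a sequence $(x_n)$ {\sl admissible} if $(\delta_{s_n}^{-1}x_n)$ is relatively compact in $X$ for some $s_n\to\infty$. In the ball this means convergence inside a Kor\'anyi region.

For every holomorphic self-map $f=(f_1,f_2)$ of $X$ the {\sl angular derivative}
$$D(a)\coloneqq\lim_{s\to\infty}\frac{f_1(isa,0)}{is}\in\overline\Omega,\qquad a\in\Omega,$$
exists. We say that $\infty$ is a {\sl regular fixed point} if $D(a)\in\Omega$ for some $a$. In this case $D$ is a homogeneous order-preserving self-map of $\Omega$, in general non-linear, and we define the {\sl dilation} $\lambda$ by $\lambda^{-1}\coloneqq\lim_m\|D^m(a)\|^{1/m}$. The point is {\sl repelling} if $\lambda>1$. These facts are proved in Section \ref{derivative}; in the ball the definitions reduce to the usual ones. An {\sl eigenray} is a ray $\R_+v$ of the open cone $\Omega$ which $D$ maps to itself. Necessarily $D(v)=v/\lambda$.

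Our main result determines exactly what the angular derivative says about admissible backward orbits. It assumes no boundary smoothness, no rate of convergence to $D$ and no isolation.

\begin{theorem}\label{main}
Let $f$ be a holomorphic self-map of a Siegel domain $X$ with a repelling fixed point at $\infty$, with angular derivative $D$ and dilation $\lambda$.
\begin{enumerate}
\item If $D$ has exactly one eigenray $\R_+v$, then $f$ has a pre-model $(\H,t,\zeta\mapsto\zeta/\lambda)$ whose backward orbit $(t(i\lambda^n))$ is admissible. Such a map $t$ is unique up to replacing $t(\zeta)$ by $t(c\zeta)$ with $c>0$. There is a function $s(y)\to\infty$ such that
\begin{equation}\label{asymptotic}
\delta_{s(y)}^{-1}\,t(y\zeta)\longrightarrow(\zeta v,0)\qquad(y\to\infty)
\end{equation}
locally uniformly on $\H$, and the orbit has $\sigma_m=m\log\lambda$. Every admissible backward orbit $(x_n)$ satisfies $\sup_n k(x_n,t(i\lambda^n))<\infty$.
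\item If $D$ has no eigenray, then $f$ has no admissible backward orbit.
\item If $D$ has more than one eigenray, then some self-map of $X$ with angular derivative $D$ has an admissible backward orbit, and another has none.
\end{enumerate}
Thus all self-maps with angular derivative $D$ have an admissible backward orbit if and only if $D$ has exactly one eigenray.
\end{theorem}

Only case (1) occurs in the ball. In higher rank Theorem \ref{PC} can fail completely: a univalent self-map of the bidisc can have angular derivative $\lambda^{-1}\mathrm{id}$ and no backward orbit at all (Example \ref{nonDini}).

We apply Theorem \ref{main} to the {\sl stable subset} $\mathcal S(\infty)$, the union of the backward orbits with bounded step which tend to infinity in norm. Let $\mathcal S_a(\infty)\subset\mathcal S(\infty)$ be the union of the admissible backward orbits.

\begin{theorem}\label{stable}
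In case {\rm(1)} of Theorem \ref{main} the following hold.
\begin{enumerate}
\item If $X$ is homogeneous, then $\mathcal S_a(\infty)$ is the image of a single canonical pre-model, of divergence rate $\log\lambda$. If moreover $f$ is univalent, it is a single canonical submanifold.
\item If $X$ is a tube, $1$ is an algebraically simple eigenvalue of $\lambda D'(v)$ and all its other eigenvalues have modulus less than $1$, then $\mathcal S_a(\infty)=t(\H)$.
\item If there are $p\geq1$ and $a_0\in\Omega$ with $D^p(a)\geq\|a\|a_0$ for all $a\in\Omega$, then $\mathcal S(\infty)=\mathcal S_a(\infty)$.
\end{enumerate}
\end{theorem}

The hypothesis of (3) always holds in the ball, so we recover the existence and uniqueness theorem of \cite{AG}. Our answer to Question \ref{question} has two limits: we do not treat points outside the Shilov boundary, and we do not classify non-admissible orbits (see Section \ref{polydisc}).

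As in \cite{PC,AG,AFGK}, we push points near the boundary forward and stop them at a suitable time. The difficulty is to show that the stopped points stay in a compact set, and here Gromov hyperbolicity is no longer available. We push forward whole complex geodesics instead, and stop where they leave a thin tube around the eigenray. If this happened arbitrarily close to $\infty$, rescaling would produce a second invariant disc for a limit map, and we show that there is none.

Non-linear angular derivatives were studied in the bidisc by Agler--McCarthy--Young \cite{AMY}. Lemma \ref{brouwer} is a known result of non-linear Perron--Frobenius theory (see \cite{LN}), and our use of analyticity in case (3) is related to Lins' theorem \cite[Theorem 5.1]{L} on the eigenspaces of analytic order-preserving maps. The scale $s(y)$ and the logarithmic perturbation in Section \ref{without} are analogous to the Seneta--Heyde norming and to the failure of the $x\log x$ condition for branching processes (see \cite{AN}).

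Section \ref{derivative} contains the properties of the angular derivative and a characterization of admissible orbits. Theorem \ref{main}(1) and Theorem \ref{stable} are proved in Section \ref{premodels}, and the rest of Theorem \ref{main} in Section \ref{without}. Section \ref{polydisc} gives examples in the polydisc.

\section{The angular derivative and admissible orbits}\label{derivative}

The domain $X$ is convex and contains no complex line, so it is complete hyperbolic \cite{Ba}. Hence closed balls are compact, and a family of holomorphic maps from a domain into $X$ is relatively compact as soon as its values at one point are.

Let $\Omega^*$ be the set of non-zero linear functionals on $V$ which are non-negative on $\Omega$, extended $\C$-linearly. For $\ell\in\Omega^*$ the function $(z,w)\mapsto\ell(z)$ maps $X$ to $\H$. For $x=(z_0,w_0)\in X$ the translation
$$L_x(z,w)\coloneqq\bigl(z+\Re z_0+2i\Phi(w,w_0)+i\Phi(w_0,w_0),\,w+w_0\bigr)$$
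is an automorphism of $X$ which preserves $h$ and maps $(ih(x),0)$ to $x$. Conjugating it to $\delta_s^{-1}L_x\delta_s$ replaces $(\Re z_0,w_0)$ by $(\Re z_0/s,w_0/\sqrt s)$. We use freely that $0\leq a\leq b$ implies $\|a\|\leq C\|b\|$. In particular $\|h(z,w)\|+\|w\|^2\leq C\|z\|$ on $X$.

\begin{lemma}\label{distance}
For $x=(z,w)\in X$, $x'\in X$ and $b\in\Omega$,
\begin{align}
h(x)&\leq e^{k(x,x')}h(x'),\label{harnack}\\
k(x,(ib,0))&\geq\log\frac{\|z\|^2}{\|h(x)\|\,\|b\|}-C,\label{lower}
\end{align}
where $C$ depends only on $X$.
\end{lemma}
\begin{proof}
For \eqref{harnack} we may assume, after a translation, that $x'=(ih(x'),0)$. Since $\log\Im$ is $1$-Lipschitz on $\H$, every $\ell\in\Omega^*$ satisfies $\ell(h(x))\leq\Im\ell(z)\leq e^{k(x,x')}\ell(h(x'))$.

For \eqref{lower}, choose a basis $(\ell_j)$ of $V^*$ consisting of functionals positive on $\overline\Omega\smallsetminus\{0\}$. The map $(z,w)\mapsto(\ell_j(z),w)$ sends $X$ to $\{\Im\zeta>\ell_j(\Phi(w,w))\}$, which is a ball. With $d=k(x,(ib,0))$, the distance formula in the ball gives
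$$e^d\geq\cosh^2\frac d2\geq\frac{|\ell_j(z)+i\ell_j(b)|^2}{4\ell_j(h(x))\ell_j(b)}\geq\frac{|\ell_j(z)|^2}{4\ell_j(h(x))\ell_j(b)}.$$
Now take the maximum over $j$.
\end{proof}

\begin{lemma}\label{disc}
For every holomorphic map $u\colon\H\to X$ there is $a\in\overline\Omega$ such that $\delta_s^{-1}u(s\zeta)\to(\zeta a,0)$ locally uniformly as $s\to\infty$. Moreover $h(u(i))\geq a$.
\end{lemma}
\begin{proof}
Write $u=(u_1,u_2)$. The Julia--Wolff--Carath\'eodory theorem, applied to the self-maps $\ell\circ u_1$ of $\H$ with $\ell\in\Omega^*$, gives $a\in\overline\Omega$ with $u_1(s\zeta)/s\to\zeta a$ and $\Im u_1(i)\geq a$.

Since $\|u_2\|^2\leq C\|\Im u_1\|$, the maps $u_2(s\zeta)/\sqrt s$ are locally bounded as $s\to\infty$, and every limit has norm at most $C\sqrt{\Im\zeta}$. Such a limit extends continuously by zero to $\R$, so it vanishes identically.

Composing $u$ with a translation changes neither $a$ nor $h\circ u$. We may therefore assume $u_2(i)=0$, and then $h(u(i))=\Im u_1(i)\geq a$.
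\end{proof}

Set $f_s\coloneqq\delta_s^{-1}\circ f\circ\delta_s$; from now on a subscript on $f$ always denotes this rescaling. Lemma \ref{disc}, applied to $u(\zeta)=f(\zeta a,0)$, shows that $D(a)$ exists and that $f_s(\zeta a,0)\to(\zeta D(a),0)$.

Assume that $\infty$ is a regular fixed point. Then every sequence $(f_{s_j})$ with $s_j\to\infty$ has a subsequence converging to a self-map $g$ of $X$, which we call a {\sl limit map}. Since $g(ia,0)=(iD(a),0)$, we have $D(a)\in\Omega$ for all $a\in\Omega$.

\begin{proposition}\label{D}
Assume that $\infty$ is a regular fixed point.
\begin{enumerate}
\item There is a holomorphic self-map of $T_\Omega$, also denoted by $D$, such that $g(z,0)=(D(z),0)$ for every limit map $g$. It satisfies $D(\zeta a)=\zeta D(a)$ for $\zeta\in\H$ and $a\in\Omega$. For $z\in T_\Omega$ and $m\geq1$,
\begin{equation}\label{iterates}
\lim_{s\to\infty}k\bigl(f^m(sz,0),(sD^m(z),0)\bigr)=0.
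\end{equation}
\item The map $D\colon\Omega\to\Omega$ is real analytic, homogeneous of degree one, and superadditive. In particular it is concave and order-preserving.
\item $h(f(x))\geq D(h(x))$ for all $x\in X$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) All limit maps agree on $i\Omega\times\{0\}$, where their second component vanishes. The identity principle gives the first assertion, and hence $f_s(z,0)\to(D(z),0)$. The distance in \eqref{iterates} is at most $\sum_{j<m}k\bigl(f_s(D^j(z),0),(D^{j+1}(z),0)\bigr)$, which tends to zero.

(2) Analyticity and homogeneity follow from (1) and the definition. By analytic continuation in $\omega$, we have $D(\omega z)=\omega D(z)$ whenever $z,\omega z\in T_\Omega$. Fix $a,b\in\Omega$ and $\ell\in\Omega^*$. The self-map $p(\zeta)\coloneqq\ell(D(a+\zeta b))$ of $\H$ has angular derivative $\ell(D(b))$ at $\infty$. By Julia's lemma, $p(\zeta)-\zeta\ell(D(b))$ has non-negative imaginary part.

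The formula $p(\zeta)=-i\ell(D(ia+i\zeta b))$ continues $p$ from the first quadrant to the right half-plane, with the real values $\ell(D(a+sb))$ at $s>0$. Hence $\ell(D(a+sb))-s\ell(D(b))$ is non-decreasing for $s>0$. This gives $D(a+b)\geq D(a)+D(b)$.

(3) Let $a=h(x)$ and $u(\zeta)=f(L_x(\zeta a,0))$. Since $\delta_s^{-1}L_x\delta_s\to\mathrm{id}$, we have $\delta_s^{-1}u(is)\to(iD(a),0)$. Now apply the last assertion of Lemma \ref{disc}.
\end{proof}

By (2) the sequence $\min\{c\colon D^m(a)\leq ca\}$ is submultiplicative, and it is comparable to $\|D^m(a)\|$. Any two points of $\Omega$ are bounded by positive multiples of each other. So the dilation is a well-defined positive number which does not depend on $a$.

The next result shows that an orbit in $\mathcal S(\infty)$ can fail to be admissible only if the direction of $h(x_n)$ approaches the boundary of the cone.

\begin{proposition}\label{admissible}
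Assume that $\infty$ is repelling. A backward orbit $x_n=(z_n,w_n)$ is admissible if and only if it has bounded step, $\|z_n\|\to\infty$, and the vectors $h(x_n)/\|h(x_n)\|$ lie in a compact subset of $\Omega$.
\end{proposition}
\begin{proof}
If the points $p_n=\delta_{s_n}^{-1}x_n$ lie in a compact set and $s_n\to\infty$, then $k(x_n,x_{n-1})=k(p_n,f_{s_n}(p_n))$ is bounded. The other two conditions are clear.

Conversely, assume the three conditions. Fix $a\in\Omega$, and put $R_n=\|z_n\|$, $\eta_n=\|h(x_n)\|$ and $\theta_n=\eta_n/R_n\leq C$. Join $x_n$ to $(iR_na,0)$ through $L_{x_n}(i\eta_na,0)$ and $L_{x_n}(iR_na,0)$. The first step is bounded by hypothesis, and the second is at most $|\log\theta_n|$. The third is bounded because the translations $\delta_{R_n}^{-1}L_{x_n}\delta_{R_n}$ have bounded parameters. Thus
\begin{equation}\label{upper}
k(x_n,(iR_na,0))\leq-\log\theta_n+C,
\end{equation}
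and it suffices to prove that $\liminf\theta_n>0$.

Apply $f^m$ to \eqref{upper} at the index $n+m$. By \eqref{iterates} and \eqref{lower}, for fixed $m$ and all large $n$,
$$\frac{R_n^2}{\eta_nR_{n+m}\|D^m(a)\|}\leq\frac{C}{\theta_{n+m}},$$
with $C$ independent of $m$. Since $\lambda>1$, we can fix $m$ such that for all large $n$
\begin{equation}\label{theta}
\theta_{n+m}\leq\frac18\,\frac{R_{n+m}}{R_n}\,\theta_n.
\end{equation}
As the step is bounded, $x_{n+m}=L_{x_n}\delta_{\eta_n}(p'_n)$ with $p'_n$ in a compact subset of $X$. The formula for $L_{x_n}$ gives $\|z_{n+m}-z_n\|\leq C(\eta_n+\sqrt{\eta_n}\,\|w_n\|)$, and so
$$R_{n+m}\leq(1+C'\sqrt{\theta_n})R_n.$$
Suppose that $C'\sqrt{\theta_n}\leq1$ for some large $n$. By \eqref{theta} and induction, $\theta_{n+jm}\leq4^{-j}\theta_n$ for all $j\geq0$. Then $R_{n+jm}\leq R_n\prod_{r\geq0}(1+2^{-r})$, which contradicts $R_n\to\infty$.
\end{proof}

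\section{Pre-models and the stable subset}\label{premodels}

Throughout this section $\infty$ is repelling and $\R_+v$ is the only eigenray of $D$. Fix $\ell\in\Omega^*$ with $\ell(v)=1$ and set
$$\varphi(\zeta)\coloneqq(\zeta v,0),\qquad A\coloneqq\{\varphi(is)\colon s>0\},\qquad\beta(x)\coloneqq\log\ell(h(x)).$$
By \eqref{harnack} the function $\beta$ is $1$-Lipschitz. Moreover $\beta(\varphi(is))=\log s$, and therefore
\begin{equation}\label{axis}
k(x,\varphi(ie^{\beta(x)}))\leq2k(x,A).
\end{equation}
Thus a sequence is admissible if and only if it stays at bounded distance from $A$ and $\beta$ tends to $\infty$ along it. Every limit map $g$ satisfies $g(\varphi(\lambda\zeta))=\varphi(\zeta)$. The following rigidity property replaces Gromov hyperbolicity.

\begin{lemma}\label{rigidity}
Let $g$ be a limit map, and let $u\colon\H\to X$ be holomorphic with $g(u(\lambda\zeta))=u(\zeta)$. If $\sup_{n\geq0}k(u(i\lambda^n),A)<\infty$, then $u(\zeta)=\varphi(c\zeta)$ for some $c>0$.
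\end{lemma}
\begin{proof}
Choose $s_n$ with $k(u(i\lambda^n),\varphi(is_n))\leq C$. Applying $g^n$ gives $k(u(i),\varphi(is_n\lambda^{-n}))\leq C$, so $\log(s_n\lambda^{-n})$ is bounded. Hence the points $\delta_{\lambda^n}^{-1}u(i\lambda^n)$ lie in a compact subset of $X$. The vector $a$ of Lemma \ref{disc} therefore belongs to $\Omega$, and
$$k(u(s\zeta),(s\zeta a,0))\to0\qquad(s\to\infty).$$
Replacing $s$ by $\lambda s$ and applying $g$, we get the same relation with $\lambda D(a)$ in place of $a$. So $\lambda D(a)=a$, and $a=cv$ because the eigenray is unique. Finally,
$$k(u(\zeta),\varphi(c\zeta))\leq k(u(\lambda^n\zeta),\varphi(c\lambda^n\zeta))\to0.\qedhere$$
\end{proof}

\begin{lemma}\label{rescale}
Let $u_j\colon\H\to X$ be holomorphic maps such that
\begin{enumerate}
\item $k(f(u_j(\lambda\zeta)),u_j(\zeta))\to0$ for every $\zeta\in\H$,
\item $\sup_j\sup_{n\geq0}k(u_j(i\lambda^n),A)<\infty$,
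\item $s_j\coloneqq e^{\beta(u_j(i))}\to\infty$.
\end{enumerate}
Then $\delta_{s_j}^{-1}\circ u_j\to\varphi$ locally uniformly.
\end{lemma}
\begin{proof}
By \eqref{axis} the points $\delta_{s_j}^{-1}u_j(i)$ lie in a compact set. So every subsequence has a further subsequence along which $\delta_{s_j}^{-1}\circ u_j$ converges to a map $u\colon\H\to X$ and $f_{s_j}$ converges to a limit map $g$. The maps $\delta_s$ are isometries preserving $A$, so $g$ and $u$ satisfy the hypotheses of Lemma \ref{rigidity}. Thus $u(\zeta)=\varphi(c\zeta)$, and $c=1$ since $\beta(u(i))=0$.
\end{proof}

\begin{proposition}\label{existence}
There is a holomorphic map $t\colon\H\to X$ such that $f(t(\lambda\zeta))=t(\zeta)$ and $(t(i\lambda^n))$ is admissible.
\end{proposition}
\begin{proof}
Let $\varepsilon=\frac14\log\lambda$. By \eqref{iterates} there is $S>0$ such that $k(f(\varphi(is)),\varphi(is/\lambda))\leq\varepsilon$ for $s\geq S$. Put $A_S=\{\varphi(is)\colon s\geq S\}$. If $k(x,\varphi(is))\leq\varepsilon$ with $s\geq S$, then $\beta(x)\geq\log s-\varepsilon$ and $\beta(f(x))\leq\log(s/\lambda)+2\varepsilon$. Hence
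\begin{equation}\label{descent}
k(x,A_S)\leq\varepsilon\quad\Longrightarrow\quad\beta(x)\geq\log S-\varepsilon\ \text{ and }\ \beta(f(x))\leq\beta(x)-\varepsilon.
\end{equation}
In particular no forward orbit stays within $\varepsilon$ of $A_S$.

For each integer $j\geq S$ choose $n_j$ such that $k(f^{n_j}(\varphi(ij)),A_S)>\varepsilon$. By \eqref{iterates} the continuous function $y\mapsto k(f^{n_j}(\varphi(iy)),A_S)$ tends to zero as $y\to\infty$. Let $y_j>j$ be the largest point at which it equals $\varepsilon$, and define
$$u_j(\zeta)\coloneqq f^{n_j}(\varphi(y_j\zeta)).$$
Then
\begin{equation}\label{stop}
k(u_j(i),A_S)=\varepsilon,\qquad k(u_j(iy),A_S)\leq\varepsilon\quad\text{for all }y\geq1.
\end{equation}
Since $f^{n_j}$ is non-expanding and commutes with $f$, and since $y_j\to\infty$,
\begin{equation}\label{almost}
k(f(u_j(\lambda\zeta)),u_j(\zeta))\leq k(f(\varphi(\lambda y_j\zeta)),\varphi(y_j\zeta))\to0.
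\end{equation}

We claim that $s_j=e^{\beta(u_j(i))}$ is bounded. If not, Lemma \ref{rescale} applies along a subsequence with $s_j\to\infty$ and gives $k(u_j(i),\varphi(is_j))\to0$. As $\varphi(is_j)\in A_S$ for large $j$, this contradicts \eqref{stop}.

By \eqref{descent} and \eqref{axis} the points $u_j(i)$ thus lie in a compact set. A subsequence of $(u_j)$ converges to a map $t\colon\H\to X$, and $f(t(\lambda\zeta))=t(\zeta)$ by \eqref{almost}. The backward orbit $(t(i\lambda^n))$ stays within $\varepsilon$ of $A_S$. By \eqref{descent} we have $\beta(t(i\lambda^n))\geq\beta(t(i))+n\varepsilon$, so the orbit is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(1)}]
Let $t$ be any map as in Proposition \ref{existence}, and put $s(y)=e^{\beta(t(iy))}$. If $\lambda^n\leq y\leq\lambda^{n+1}$, then $k(t(iy),t(i\lambda^n))\leq\log\lambda$. Hence $t(iy)$ stays at bounded distance from $A$ for $y\geq1$, and $s(y)\to\infty$. Lemma \ref{rescale}, applied to $t(y_j\zeta)$ for arbitrary $y_j\to\infty$, gives \eqref{asymptotic}. It follows that $\sigma_m=k(\varphi(i),\varphi(i\lambda^m))=m\log\lambda$.

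Let $(x_n)$ be an admissible backward orbit. For large $n$ choose $y_n\geq1$ with $\beta(t(iy_n))=\beta(x_n)$. By \eqref{axis} we have $k(x_n,t(iy_n))\leq C$. Put $c_n=y_n\lambda^{-n}$. Applying $f^{n-m}$ gives
\begin{equation}\label{shadow}
k(x_m,t(ic_n\lambda^m))\leq C,\qquad0\leq m\leq n.
\end{equation}
Since $s(y)\to\infty$, the case $m=0$ shows that $(c_n)$ is bounded above.

Suppose that $c_n\to0$ along a subsequence. By \eqref{shadow}, the forward orbit $f^r(t(i))=t(i\lambda^{-r})$ then returns infinitely often within $C+\log\lambda$ of each $x_m$. So it is unbounded and has a bounded subsequence. This is impossible, because on a taut manifold either the iterates are compactly divergent or all orbits are relatively compact \cite[Theorem 1.1]{A2}. Hence $\log c_n$ is bounded, and so is $k(x_n,t(i\lambda^n))\leq C+|\log c_n|$.

Finally let $\tilde t$ be another map as in Proposition \ref{existence}, with associated function $\tilde s$. By what we have just proved, $\tilde s(\lambda^n)/s(\lambda^n)$ converges along a subsequence to some $c>0$. Along this subsequence, \eqref{asymptotic} gives
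$$k(\tilde t(\zeta),t(c\zeta))\leq k(\tilde t(\lambda^n\zeta),t(c\lambda^n\zeta))\to0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
(1) A sequence at bounded distance from an admissible one is admissible. So the admissible backward orbits are exactly those at bounded distance from $(t(i\lambda^n))$, and Theorem \ref{Arosio} applies.

(2) The self-map $F=\lambda D$ of $T_\Omega$ fixes every point of the closed curve $\H v$. By \cite[Theorem 2.1.29]{A}, some limit of the iterates of $F$ is a retraction onto a connected submanifold $M$, and every limit of the iterates has image $M$. The differential of this retraction at $iv$ is a limit of powers of $\lambda D'(v)$, so it has rank one. Hence $M=\H v$. In particular, every point with a relatively compact backward $F$-orbit lies in $\H v$.

Let $(x_n)$ be an admissible backward orbit, and put $s_n=s(\lambda^n)$. By Theorem \ref{main}(1) the points $x_n/s_n$ lie in a compact subset of $T_\Omega$, and $s_{n+1}/s_n\to\lambda$. Choose $n_j\to\infty$ such that $x_{n_j+m}/s_{n_j+m}$ converges to a point $p_m$ for every $m\geq0$. Since $f_s\to D$ locally uniformly, $F(p_{m+1})=p_m$. Therefore $p_0=\zeta v$ for some $\zeta\in\H$, and \eqref{asymptotic} gives
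$$k(x_0,t(\zeta))\leq k(x_{n_j},t(\lambda^{n_j}\zeta))\to0.$$
So $\mathcal S_a(\infty)\subset t(\H)$. Conversely, each orbit $(t(\lambda^n\zeta))$ is admissible.

(3) Let $(x_n)$ be a backward orbit with bounded step which tends to infinity in norm. By Proposition \ref{D}(3) and \eqref{harnack}, there is $c>0$ such that
$$h(x_n)\geq D^p(h(x_{n+p}))\geq\|h(x_{n+p})\|a_0\geq c\|h(x_n)\|a_0.$$
Proposition \ref{admissible} shows that $(x_n)$ is admissible.
\end{proof}

\section{Self-maps without admissible backward orbits}\label{without}

We now prove parts (2) and (3) of Theorem \ref{main}. Hilbert's projective distance on $\Omega$ is
$$d(a,b)\coloneqq\min\{\log(c'/c)\colon c,c'>0,\ cb\leq a\leq c'b\}.$$
On a bounded cross-section of $\Omega$ it is a metric whose closed balls are compact and convex. The map $D$ does not expand $d$, since it is homogeneous and order-preserving.

\begin{lemma}\label{brouwer}
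If an orbit $(D^m(a))$ has finite $d$-diameter $R$, then $D$ has an eigenray.
\end{lemma}
\begin{proof}
The points $b$ of a cross-section with $\limsup_m d(b,D^m(a))\leq R$ form a non-empty compact convex set. It is invariant under the map induced by $D$, so Brouwer's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(2)}]
Suppose that $(x_n)$ is a backward orbit with $k(x_n,(is_na,0))\leq C$, where $a\in\Omega$ and $s_n\to\infty$. By \eqref{iterates}, for fixed $m$ and large $n$,
$$k\bigl((is_nD^m(a),0),(is_{n-m}a,0)\bigr)\leq2C+1.$$
By \eqref{harnack} we get $d(D^m(a),a)\leq4C+2$ for all $m$. Hence $D$ has an eigenray by Lemma \ref{brouwer}.
\end{proof}

When there are two eigenrays, we find a quantity which the dynamics of $D$ cannot decrease and which a small perturbation increases.

\begin{lemma}\label{functionals}
Assume that $D$ has two eigenrays, one of which is $\R_+v$, and let $F=\lambda D$. Then there are $e\in\overline\Omega$, functionals $\ell,\ell_1\in\Omega^*$, a constant $M>0$ and a homogeneous function $q\colon\Omega\to(0,\infty)$ such that $\ell(v)=\ell_1(v)=1$, $q\leq\ell_1$, and
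$$\ell(F(y)+se)\leq\ell(y),\qquad q(F(y)+se)\geq q(y)+Ms$$
for all $y\in\Omega$ and $s\geq0$.
\end{lemma}
\begin{proof}
Choose $u$ on the second eigenray such that $e\coloneqq u-v\in\partial\Omega$. Then $e\neq0$. Let $M>0$ be the least number with $e\leq Mv$. There are $\ell_0,\ell_1\in\Omega^*$ with $\ell_0(v)=\ell_1(v)=1$, $\ell_0(e)=0$ and $\ell_1(e)=M$.

Each iterate $F^m$ is concave, homogeneous and order-preserving, and fixes $u$ and $v$. So for $0\leq s\leq1$,
$$v+se\leq F^m(v+se)\leq u,\qquad F^m(v+se)\leq(1+sM)v.$$
Consequently
\begin{equation}\label{line}
\ell_0(F^m(v+se))=1,\qquad\ell_1(F^m(v+se))=1+sM
\end{equation}
for $0\leq s\leq1$. By analyticity \eqref{line} holds for all $s\geq0$.

Let $B=F'(v)$. Then $B$ preserves $\overline\Omega$, we have $Bv=v$, and $F(y)\leq By$ by concavity. The functionals $\ell_0\circ B^m$ belong to $\Omega^*$ and equal $1$ at $v$. Differentiating \eqref{line} at $s=0$ shows that they vanish at $e$. Let $\ell$ be a limit point of their Ces\`aro means. Then $\ell\circ B=\ell$, $\ell(v)=1$ and $\ell(e)=0$, which gives the first inequality.

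Define $q(y)\coloneqq\inf_{m\geq0}\ell_1(F^m(y))$. This function is homogeneous, superadditive and order-preserving. It satisfies $q(v)=1$, $q\leq\ell_1$ and $q\circ F\geq q$. By \eqref{line}, $q(cv+se)=c+Ms$ for $c>0$. Given $0<\eta<1$, choose $c>0$ with $cv\leq\eta y$. Then
$$q(y+se)\geq q((1-\eta)y)+q(cv+se)\geq(1-\eta)q(y)+Ms.$$
Letting $\eta\to0$ and replacing $y$ by $F(y)$ gives the second inequality.
\end{proof}

The perturbation is built from
$$\psi(\zeta)\coloneqq\frac{\zeta}{\log(1-i\zeta)}.$$
This is a self-map of $\H$, because $s^{-1}\log(1+s)=\int_0^1(1+rs)^{-1}dr$ has positive real part when $\Re s>0$. Its angular derivative at $\infty$ is zero.

\begin{proof}[Proof of Theorem \ref{main}{\rm(3)}]
The self-map $(z,w)\mapsto(D(z),0)$ has the admissible backward orbit $(i\lambda^nv,0)$. With the notation of Lemma \ref{functionals}, consider instead
\begin{equation}\label{counter}
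f(z,w)\coloneqq\bigl(D(z)+\psi(\ell(z))\,e,\ 0\bigr).
\end{equation}
This is a self-map of $X$ with angular derivative $D$. For $y\in\Omega$ we have $f(iy,0)=(iG(y),0)$, where
$$G(y)=\frac1\lambda\left(F(y)+\frac{\lambda\,\ell(y)}{\log(1+\ell(y))}\,e\right).$$
By Lemma \ref{functionals}, the ratio $Q=q/\ell$ satisfies
\begin{equation}\label{drift}
Q(G(y))\geq Q(y)+\frac{\lambda M}{\log(1+\ell(y))}.
\end{equation}

Suppose that $f$ has an admissible backward orbit $(x_n)$, say $k(x_n,(is_nv,0))\leq C$. Its step is bounded by Proposition \ref{admissible}, so $\log s_m\leq C'(m+1)$. For $0\leq m\leq n$ put $y_{n,m}=G^{n-m}(s_nv)$. The point $(iy_{n,m},0)$ is within $C$ of $x_m$, hence within $2C$ of $(is_mv,0)$. By \eqref{harnack},
$$e^{-2C}s_mv\leq y_{n,m}\leq e^{2C}s_mv.$$
Since $q\leq\ell_1$, this gives $Q(y_{n,0})\leq e^{4C}$. On the other hand, \eqref{drift} gives
$$Q(y_{n,0})\geq\sum_{m=1}^n\frac{\lambda M}{\log(1+e^{2C}s_m)}\geq c\sum_{m=1}^n\frac1m$$
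with $c>0$ independent of $n$. For large $n$ this is a contradiction.
\end{proof}

For linear angular derivatives we can exclude all backward orbits.

\begin{proposition}\label{linear}
Let $D$ be a linear map with $D(\Omega)\subset\Omega$ and spectral radius $1/\lambda<1$. If $D$ does not have exactly one eigenray, then some self-map of $X$ with angular derivative $D$ has no backward orbit. If $X$ is a tube and $D$ is invertible, this map can be chosen univalent.
\end{proposition}
\begin{proof}
By the Perron--Frobenius theorem for cones, $De=e/\lambda$ for some $e\in\overline\Omega\smallsetminus\{0\}$. We can take $e\in\partial\Omega$: this is automatic if there is no eigenray, and if there are two we take $e=u-v$ as in Lemma \ref{functionals}. The non-empty cone $\{\ell\in\Omega^*\colon\ell(e)=0\}$ is invariant under composition with $D$. By Brouwer's theorem it contains some $\ell$ with $\ell\circ D=\ell/\mu$, and necessarily $\mu\geq\lambda$.

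Define $f$ by \eqref{counter}. Along a backward orbit $(z_n,w_n)$ we would have $\ell(z_n)=\mu^n\zeta_0$ with $\zeta_0\in\H$, and hence
$$\Im z_0=D^n(\Im z_n)+\sum_{m=1}^n\lambda^{1-m}\Im\psi(\mu^m\zeta_0)\,e.$$
The first term belongs to $\Omega$. The sum is unbounded, since $\Im\psi(\mu^m\zeta_0)\sim\mu^m\Im\zeta_0/(m\log\mu)$. This is impossible. Finally, on a tube $f(z)$ determines $\ell(z)$ and then $Dz$, so $f$ is univalent if $D$ is invertible.
\end{proof}

\section{The polydisc}\label{polydisc}

Identify $\D^q$ with $\H^q$ by Cayley transforms, sending $\mathbf 1=(1,\dots,1)$ to $\infty$. If $f$ fixes $\mathbf 1$ and is differentiable there, then its Jacobian matrix $J$ has non-negative entries and $D(a)=1/J(1/a)$, with reciprocals taken coordinatewise. The eigenrays of $D$ then correspond to the rays of strictly positive eigenvectors of $J$. In particular, case (1) of Theorem \ref{main} holds whenever $J$ is irreducible with Perron root greater than $1$.

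\begin{example}
Let $\lambda>1$. The univalent self-map $f(z_1,z_2)=(\lambda z_1,\lambda(z_1+z_2))$ of $\H^2$ has a repelling fixed point at the Shilov boundary point $0$. Its Jacobian is a Jordan block without strictly positive eigenvectors, so after sending $0$ to $\infty$ we are in case (2). In fact $f$ has no backward orbit, since the second coordinate of $f^{-n}(z_1,z_2)$ is $\lambda^{-n}(z_2-nz_1)$.
\end{example}

\begin{example}\label{nonDini}
The univalent self-map
$$f(z_1,z_2)=\left(\frac{z_1}\lambda,\ \frac{z_2}\lambda+\frac{z_1}{\log(1-iz_1)}\right)$$
of $\H^2$ has the same angular derivative at $\infty$ as the automorphism $z\mapsto z/\lambda$, whose stable subset is all of $\H^2$. By the proof of Proposition \ref{linear} it has no backward orbit. Equivalently, $\bigcap_nf^n(\H^2)=\varnothing$.
\end{example}

\begin{example}
The map $f(z_1,z_2)=\bigl(z_1/\lambda,(z_1+z_2)/(2\lambda)\bigr)$ has the single eigenray $\R_+(1,1)$. By Theorem \ref{stable}(2), $\mathcal S_a(\infty)$ is the diagonal. The backward orbit $(i\lambda^n,i\lambda^n+i(2\lambda)^n)$ has bounded step and converges to $\infty$, but is not admissible. So admissibility cannot be dropped from the uniqueness statement of Theorem \ref{main}, and Theorem \ref{stable}(3) fails without its hypothesis.
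\end{example}

\begin{question}
Can the non-admissible orbits in $\mathcal S(\infty)$ be described in terms of the faces of $\Omega$ which are invariant under $D$? What replaces the eigenray condition at boundary points outside the Shilov boundary?
\end{question}

\end{document}
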